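# Work-Efficient Parallel Knuth–Yao Dynamic Programming

Claude

*Autonomous unpublished manuscript*

## Abstract

Knuth's algorithm builds an optimal binary search tree in $O(n^2)$ time, and Yao extended it to interval recurrences whose costs are monotone and satisfy the quadrangle inequality. In parallel, the known algorithms with this work bound have span $\Omega(n)$, and the classical algorithm with polylogarithmic span needs about $n^6$ work.

We give two deterministic parallel algorithms for the Knuth–Yao recurrence. The first accepts arbitrary real costs and, for any $2\le b\le n$, has $O(n^2)+\tilde O(nb^3)$ work and $\tilde O(n/b)$ span. It is therefore work-efficient at span $\tilde O(n^{2/3})$, and it reaches polylogarithmic span with $\tilde O(n^4)$ work. The second has $O(n^2)$ work and polylogarithmic span for superadditive word-size costs, which include optimal binary search trees with word-size weights. Finally, we show that the recurrence can simulate shortest paths in arbitrary shallow graphs with almost $n^2$ edges. Lowering the exponent 4 would thus give subquadratic work and polylogarithmic span for that problem.

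## 1 Introduction

The optimal binary search tree (OBST) is the textbook example of speeding up dynamic programming (DP) by decision monotonicity. The recurrence has $\Theta(n^3)$ transitions, but Knuth [12] showed that only $O(n^2)$ need to be examined. Yao [20] identified the general conditions behind this saving. The goal of this paper is to keep their work bound while removing the linear span.

The difficulty is that Knuth's algorithm finds the candidate decisions for an interval from the best decisions of two intervals that are shorter by one. This creates $n-1$ dependent rounds. Karpinski and Rytter [11] obtained sublinear span at a polynomial cost in work, and noted that no efficient way to use the monotonicity at polylogarithmic span was known. Thirty years later, Ding, Gu, and Sun [7] parallelized many optimized DP algorithms with their Cordon Algorithm. For OBST their span is still $O(n\log n)$, and they leave $o(n)$ span open.

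We answer this question for the entire Knuth–Yao class. The table compares the bounds.

| Algorithm | Costs | Work | Span |
|---|---|---|---|
| Knuth's, by diagonals [7, 12] | real | $O(n^2)$ | $O(n\log n)$ |
| Karpinski–Rytter [11], $0<\varepsilon\le 1/2$ | real (OBST) | $O(n^{2+2\varepsilon})$ | $\tilde O(n^{1-\varepsilon})$ |
| Rytter [15] | real | $\tilde O(n^6)$ | polylog |
| **Thm. 4.1** | real | $O(n^2)$ | $\tilde O(n^{2/3})$ |
| **Thm. 4.1** | real | $\tilde O(n^4)$ | polylog |
| **Thm. 3.1** | superadditive integers up to $U$ | $O(n^2)$ | $O(\log^4 n\log(nU))$ |

The main algorithm cuts the DP table into $b\times b$ tiles and rests on two observations. First, only $\tilde O(n/b)$ tiles have internal dependencies along both rows and columns, so we can afford an expensive solver for them. Second, every other tile splits into independent rows or columns, and their dependency forests rarely change. Most can be computed by a prefix sum over a forest that is already known.

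We do not achieve polylogarithmic span and nearly quadratic work together for arbitrary costs. Thm. 5.1 shows that doing so would require a breakthrough for shortest paths in general directed graphs. This is a reduction, not an unconditional lower bound.

**Related Work.** Rytter [15] and Galil and Park [8] parallelized interval DP without monotonicity, and Bradford [5] studied it as a shortest-path problem. The closest predecessor of Sec. 4 is [11], which already uses Knuth's bounds within independently processed subcomputations. Karpinski, Larmore, and Rytter [10] treated approximate trees and weights that are not too small.

Atallah et al. [4] built nearly optimal trees using Monge products for trees of bounded height. That approach gives exact answers in $\tilde O(n^2)$ work when the height is polylogarithmic. For OBST, the gain in Thm. 3.1 is thus exact work-efficiency. Its rounds follow the cordon idea of [7], with value thresholds as in $\Delta$-stepping [14].

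## 2 Model and Preliminaries

We use the work-span model with binary forking. Arithmetic on costs and evaluations of the cost function take constant time, and $\tilde O(\cdot)$ hides polylogarithmic factors. Prefix sums and minima take linear work and logarithmic span. Sorting and Euler tours [18] on $m$ elements take $m\operatorname{polylog} m$ work and polylogarithmic span. All algorithms are deterministic.

### 2.1 The Knuth–Yao Recurrence

Let $n\ge2$. A *state* is a pair $(i,j)$ of points with $0\le i<j\le n$, identified with the interval $[i,j]$. It is a *leaf* if $j=i+1$. The recurrence is

$$D[i,i+1]=0,\qquad D[i,j]=w(i,j)+\min_{i<k<j}\big(D[i,k]+D[k,j]\big).$$

So $D[i,j]$ is the least total cost of the internal nodes of a binary tree that cuts $[i,j]$ into leaves. We call $k$ a *decision* and write $K(i,j)$ for the leftmost best one. Our algorithms compute all of $D$ and $K$.

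Throughout, $w$ is nonnegative, is monotone under inclusion, and satisfies the *quadrangle inequality*

$$w(i,j)+w(i',j')\le w(i',j)+w(i,j')\qquad(i\le i'<j\le j').$$

It is *superadditive* if also $w(i,k)+w(k,j)\le w(i,j)$. In OBST the points $1,\dots,n-1$ are keys and the leaves are gaps. There, $w(i,j)$ is the total weight of the gaps in $[i,j]$ and the keys strictly inside it, which has all these properties.

**Fact 2.1 (Yao [20]).** *$D$ satisfies the quadrangle inequality.*

Taking $i'=j-1$ and using $D\ge0$ shows that $D$ is also monotone under inclusion.

### 2.2 Searching for Best Decisions

We need two standard searching techniques [1, 2, 3] in the following forms.

**Lemma 2.1.** *Let $F$ be a set of states closed under subintervals, and let $S$ be a set of points. Call a decision $k$ for $(i,j)$ allowed if $k\in S$ and $(i,k),(k,j)\in F$. Let $\kappa(i,j)$ be the leftmost best allowed decision. If $i\le i'$ and $j\le j'$, then $\kappa(i,j)\le\kappa(i',j')$ whenever both exist.*

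*Proof.* Suppose $k=\kappa(i',j')<k'=\kappa(i,j)$. Then $i\le i'<k<k'<j\le j'$. Since $(i,k')$ and $(k,j')$ are in $F$, both decisions are allowed for both states. Applying Fact 2.1 twice gives

$$(D[i,k]+D[k,j])+(D[i',k']+D[k',j'])\le(D[i,k']+D[k',j])+(D[i',k]+D[k,j']).$$

The first bracket on the left exceeds the first on the right, and the second is at least the second. This is a contradiction. ∎

In particular, $K$ is nondecreasing in both arguments. A *chain* is a sequence of states with both coordinates nondecreasing. We can find $\kappa$ on a chain of $O(n)$ states in $O(n\log n)$ work and $O(\log^2n)$ span: solve the middle state, split the candidates at its answer, and recurse.

To search a whole grid $\{1,\dots,m_1\}\times\{1,\dots,m_2\}$, define the *level* of a point $v$ as the largest $t$ such that $2^t$ divides both coordinates. Obtain $v^-$ and $v^+$ by rounding both coordinates down and up, respectively, to multiples of $2^{t+1}$. Each of these has a higher level than $v$ or is outside the grid. We process levels in decreasing order and, for each $v$, scan the candidates from $\kappa(v^-)$ to $\kappa(v^+)$.

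**Lemma 2.2.** *Let $m_1,m_2\le m$, and let $\kappa$ be nondecreasing in both coordinates with values in $[\ell,r]$. Outside the grid, set $\kappa(v^-)=\ell$ and $\kappa(v^+)=r$. Then*

$$\sum_v\big(\kappa(v^+)-\kappa(v^-)+1\big)=O\big(m(m+r-\ell)\big).$$

*Proof.* The points of level $t$ form $O(m/2^t)$ progressions with step $(2^{t+1},2^{t+1})$. Consecutive points $u,v$ of a progression satisfy $u\le u^+\le v^-\le v$ coordinatewise. Hence the differences along a progression sum to at most $r-\ell$. Summing over $t$ proves the bound. ∎

## 3 Polylogarithmic Span for Bounded Costs

We begin with the simpler algorithm. Assume that $w$ is superadditive and that $w_{\min}=\min_i w(i,i+2)$ is positive. Let $\rho=w(0,n)/w_{\min}$ and $h=\lceil\log_2n\rceil$.

**Lemma 3.1.** *If $k=K(i,j)$, then $D[i,k]$ and $D[k,j]$ are at most $(1-1/h)D[i,j]$.*

*Proof.* A balanced tree on $[i,j]$ has at most $h$ levels of internal nodes. By superadditivity and nonnegativity, each level costs at most $w(i,j)$. Thus $w(i,j)\ge D[i,j]/h$, while $D[i,k]+D[k,j]=D[i,j]-w(i,j)$. ∎

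The algorithm keeps a threshold $\theta$, initially $w_{\min}/2$, and has finalized the set $F=\{(i,j):D[i,j]\le\theta\}$. One round raises the threshold to $\theta'=(1+1/h)\theta$ and finalizes the corresponding set $F'$. Both sets are closed under subintervals.

The *tentative value* of a non-leaf state is its best value among decisions with both children in $F$. It is never below the true value, and by Lemma 3.1 it is exact on $F'$. Hence a state is in $F'$ exactly when its tentative value is at most $\theta'$. In that case its leftmost best tentative decision is $K$.

For convenience, count every pair with $j\le i+1$ as finalized and set $K(i,j)=j$ there. Then $K$ is nondecreasing on all of $\{0,\dots,n\}^2$.

**Finding the cordon.** Let $\phi(i)$ be the largest $j$ with $(i,j)\in F'$, and let $\psi(j)$ be the smallest $i$ with $(i,j)\in F'$. Both are nondecreasing. We determine all $\phi(i)$ together, one bit at a time from the most significant. The pairs tested for one bit form a chain.

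A pair with $j\le i+1$ or $j>n$ is decided immediately. Any other pair has an allowed decision exactly when $(k,j)\in F$, where $k<j$ is largest with $(i,k)\in F$. The previous round's $\phi$ makes this a constant-time test. We reject the pairs that fail it and evaluate the rest by a chain search.

We then obtain $\psi$ from $\phi$ by binary search. Two more chain searches give $K$ at all pairs $(i,\phi(i))$ and $(\psi(j),j)$. This part of the round takes $O(n\log^2n)$ work and $O(\log^3n)$ span.

**Filling the frontier.** We process $F'\setminus F$ by decreasing level in the grid $\{0,\dots,n\}^2$, with coordinates shifted by one when defining levels and rounding. For a state $v=(i,j)$, write $v^\pm=(i^\pm,j^\pm)$. Scan the allowed decisions between

$$K\big(\max\{i^-,\psi(j^-)\},\,j^-\big)\quad\text{and}\quad K\big(i^+,\,\min\{j^+,\phi(i^+)\}\big),$$

using $0$ or $n$ when $v^-$ or $v^+$ is outside the grid.

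Each of these two pairs is on the boundary of $F'$ or is a member of $F'$ of higher level, so its $K$ value is known. Since $\psi(j^-)\le i$ and $\phi(i^+)\ge j$, the first pair lies between $v^-$ and $v$, and the second between $v$ and $v^+$. The scanned range therefore contains $K(v)$ and lies within $[K(v^-),K(v^+)]$.

**Theorem 3.1.** *For superadditive $w$ with $w_{\min}>0$, the recurrence can be solved in $O(n^2)$ work and $O(\log^4n\log(n\rho))$ span. For superadditive $w$ with integer values in $[0,U]$, $U\ge1$, it can be solved in $O(n^2)$ work and $O(\log^4n\log(nU))$ span.*

*Proof.* Since $D[0,n]\le h\,w(0,n)$, there are $R=O(\log n\log(n\rho))$ rounds. Each state is filled once, so Lemma 2.2 bounds the scans of all rounds together by $O(n^2)$. The total is $O(n^2+Rn\log^2n)$ work and $O(R\log^3n)$ span. If $R>n/\log^2n$, run Knuth's algorithm by diagonals instead. Its $O(n\log n)$ span is then within the bound.

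For integer costs, use $w'(i,j)=n^2w(i,j)+(j-i)$, which meets all our assumptions with ratio at most $n^2U+n$. The added terms total less than $n^2$ on any tree, so $D=\lfloor D'/n^2\rfloor$. Once $D$ is known, Lemma 2.2 gives $K$. ∎

In particular, OBST with integer weights up to $n^{\operatorname{polylog} n}$ takes $O(n^2)$ work and polylogarithmic span.

## 4 Parallel Knuth–Yao with Arbitrary Costs

We now drop both superadditivity and the bound on the costs.

### 4.1 Building Blocks

We first need a solver whose work is quadratic in the number of states. Consider a weighted DAG whose vertices carry labels. A label is $\infty$ or a pair (value, owner), ordered lexicographically. A *relaxation* finds, for each vertex $v$, the smallest label obtainable from an edge $u\to v$ by adding the edge weight to the value at $u$. It also returns that edge.

The next lemma is only a tool here, and we claim no novelty for it. It combines centroid decomposition with the fact that the vertices won by a source form a rooted subtree of its shortest-path tree, as in [6, 19].

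**Lemma 4.1.** *Suppose a DAG has vertices $1,\dots,N$ in topological order and supports a relaxation in $\tilde O(N)$ work and polylogarithmic span. Given initial values $Z_0$, all values $Z(v)=\min_a\big(Z_0(a)+\operatorname{dist}(a,v)\big)$ can be computed in $\tilde O(N^2)$ work and polylogarithmic span.*

*Proof.* Let $T_a^t$ be a shortest-path tree from $a$ to the reachable vertices in $[a,a+2^t)$. Store it with its distances and its centroid decomposition. The whole tree is the only piece of generation $0$, and deleting the centroid of each piece gives the next generation. The *top* of a piece is its vertex nearest to $a$.

We claim that, given all trees $T_a^t$, the problem restricted to a window of at most $2^t$ consecutive vertices takes $\tilde O(N)$ work and polylogarithmic span. Give each $a$ in the window the label $(Z_0(a),a)$. For $e=0,\dots,\lfloor\log_2N\rfloor$, do the following, always keeping the smallest label and ignoring vertices outside the window.

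1. For each vertex $y$, let $a$ be its current owner. If $y$ is the top of a generation-$e$ piece of $T_a^t$, offer the label $(Z_0(a)+\operatorname{dist}(a,z),a)$ to the centroid $z$ of that piece.
2. Perform one relaxation.

There are at most $N$ offers per round, and they can be resolved by sorting.

Call $\min_a(Z_0(a)+\operatorname{dist}(a,v),a)$ the *true label* of $v$. Every label comes from a path, so a true label is never overwritten. Fix $v$ with a finite true label, and let $a$ be its true owner. Every vertex on the tree path from $a$ to $v$ also has true owner $a$, since a better label there would extend to $v$.

At the start of round $e$, either $v$ or the top of its generation-$e$ piece in $T_a^t$ has its true label. Initially that top is $a$, so this holds. For the induction step, let $z$ be the centroid of the piece. If $z$ is not on the path to $v$, the top of $v$'s piece is unchanged. Otherwise Step 1 gives $z$ its true label. Then either $z=v$, or Step 2 gives the true label to the child of $z$ toward $v$, which is the new top. Every vertex eventually becomes a centroid, which proves the claim.

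To build $T_u^{t+1}$, relax once from the distances in $T_u^t$. This gives initial values on the window $[u+2^t,u+2^{t+1})$, and the claim gives the distances there. One more relaxation gives the parents, and Euler tours give the centroid decomposition. We do this for all $u$ in parallel, for $O(\log N)$ values of $t$, and finally apply the claim to the whole graph. ∎

Let $I$ and $J$ be ranges of points with $I$ entirely to the left of $J$. Suppose $D$ is known for the states within $I$ and within $J$. Consider the following recurrence on $I\times J$:

$$Z(i,j)=\min\begin{cases}w(i,j)+D[i,k]+Z(k,j)&k\in I,\ k>i,\\ Z_0(i,j),\\ w(i,j)+Z(i,k)+D[k,j]&k\in J,\ k<j.\end{cases}\tag{1}$$

**Lemma 4.2.** *Recurrence (1) can be solved in $\tilde O(|I|^2|J|^2)$ work and polylogarithmic span. The tables $D$ and $K$ on any $m$ consecutive points can be computed in $\tilde O(m^4)$ work and polylogarithmic span.*

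*Proof.* Recurrence (1) is a shortest-path problem on $|I||J|$ vertices, ordered by interval length. Consider a relaxation within a row. For $k<k'<j<j'$, Fact 2.1 gives

$$D[k',j']-D[k,j']\le D[k',j]-D[k,j].$$

So, for any labels, if $k'$ strictly beats $k$ at $j$, it also does at $j'$. The leftmost minimizers are therefore monotone, and divide-and-conquer finds them with logarithmic overhead. The same holds within a column. Lemma 4.1 applies.

For the second statement, split the points into halves $I,J$ and solve both recursively in parallel. Then solve (1) with $Z_0=0$ at the leaf $(\max I,\min J)$ and $Z_0=\infty$ elsewhere. Find $K$ by trying all decisions. ∎

### 4.2 The Main Algorithm

Fix $2\le b\le n$. Divide the points into consecutive ranges $I_0,I_1,\dots$ of size $b$, the last possibly smaller. A *tile* is a set of states $I_p\times I_q$, and its *diagonal* is $d=q-p$. We solve diagonals $0$ and $1$ by applying Lemma 4.2 to each $I_p\cup I_{p+1}$. Each later diagonal takes one round.

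Consider a tile $I\times J=[i_1,i_2]\times[j_1,j_2]$ with $d\ge2$. Define

$$\ell=K(i_1,j_1-1),\qquad r=K(i_2+1,j_2).$$

Both are known from the previous diagonal. By Lemma 2.1, all values of $K$ in the tile lie in $[\ell,r]$.

Let $Z_0(i,j)$ be the best value of $(i,j)$ among decisions $k\in[\ell,r]$ with $i_2<k<j_1$, or $\infty$ if there is none. The children of these decisions are on earlier diagonals. Every option in (1) now describes a valid tree, and $K(i,j)$ is among the options. Hence $Z=D$ on the tile.

Call the tile *two-sided* if $\ell\le i_2$ and $r\ge j_1$, and *one-sided* otherwise.

> **Algorithm 1: Tiled Knuth–Yao**
>
> 1. Solve diagonals $0$ and $1$ by Lemma 4.2.
> 2. For $d=2,3,\dots$, process all tiles on diagonal $d$ in parallel:
>    - Compute $\ell$, $r$, and $Z_0$ with its leftmost best decisions.
>    - If the tile is two-sided, solve (1) by Lemma 4.2 and find $K$ by trying all options in (1).
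>    - Otherwise, use the procedure of Sec. 4.3.

**Lemma 4.3.** *Computing $Z_0$ for all tiles takes $O(n^2)$ work. There are $O((n/b)\log n)$ two-sided tiles.*

*Proof.* On a diagonal, the value $r$ of one tile is the value $\ell$ of the next. So the widths $r-\ell$ sum to at most $n$. By Lemmas 2.1 and 2.2, computing $Z_0$ for a tile takes $O(b(b+r-\ell))$ work and $O(\log^2n)$ span. This is $O(nb)$ work per diagonal and $O(n^2)$ overall.

A two-sided tile has $r-\ell\ge j_1-i_2>(d-1)b$. Diagonal $d$ thus contains at most $n/((d-1)b)$ of them. Summing over $d$ gives the count. ∎

### 4.3 Processing One-Sided Tiles

Suppose $\ell>i_2$. Then no value of $K$ in the tile lies in $I$, so we can drop the first line of (1), and the rows become independent. Lemma 4.2 solves a single row in $\tilde O(b^2)$ work. We will need it for only a few rows.

Define the *pattern* of row $i$ on $J$ by

$$\pi_i(j)=\max\{K(i,j),\,j_1-1\}\qquad(j\in J).$$

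It describes a forest on $J$: the point $j$ is a root if $\pi_i(j)=j_1-1$, and otherwise its parent is $\pi_i(j)$. Say that row $i$ is a *change* for $J$ if $\pi_i\ne\pi_{i+1}$.

**Evaluating a pattern.** Give a root $j$ the weight $Z_0(i,j)$, and any other $j$ the weight $w(i,j)+D[\pi_i(j),j]$. Then $D[i,j]$ is the total weight on the path from $j$ to its root. An Euler tour of the forest takes $b\operatorname{polylog} b$ work. After that, each row with this pattern takes one prefix sum, or $O(b)$ work. The pattern and the decisions stored with $Z_0$ give $K$.

**Testing a pattern.** We can also test whether a proposed forest is the pattern of row $i$. Evaluate it as above, rejecting if a root has infinite weight. Then use one row relaxation to check that, under these values, the proposed option is the leftmost best at every $j$. Here $Z_0$ counts as the leftmost option. The true pattern passes. Conversely, if the test passes, induction on $j$ shows that the values and choices are the true ones. The test takes $b\operatorname{polylog} b$ work.

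**Finding all patterns.** The pattern of row $i_2+1$ is known from the previous diagonal. We test it on row $i_1$, and solve row $i_1$ by Lemma 4.2 if the test fails.

Because $\pi_i(j)$ is nondecreasing in $i$, two rows with the same pattern force that pattern on all rows between them. When two non-adjacent end rows have different patterns, we solve the middle row by Lemma 4.2 and recurse on both halves in parallel. Finally, we evaluate every row with its pattern.

If instead $r<j_1$, we run the same procedure on columns. The pattern of column $j$ is $i\mapsto\min\{K(i,j),i_2+1\}$. We start from the known column $j_1-1$, and $Z_0$ counts as the rightmost option.

**Lemma 4.4.** *Each one-sided tile takes polylogarithmic span, and together they take $O(n^2)+\tilde O(nb^3)$ work.*

*Proof.* We treat rows; columns are symmetric. The test, the first Euler tour, and the prefix sums take $O(b^2)$ work per tile, or $O(n^2)$ overall. A tile without changes needs nothing else.

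Suppose a tile contains $c\ge1$ changes. Every range that we bisect contains a change, and the recursion has $O(\log b)$ levels. We therefore solve $O(c\log b)$ rows, using $\tilde O(cb^2)$ work, including their Euler tours.

Now fix $J$ and consider all tiles with this column range. The integer $\sum_{j\in J}\pi_i(j)$ is nondecreasing in $i$, increases at every change, and varies by at most $b^2$. So these tiles contain at most $b^2$ changes in total. There are $O(n/b)$ choices of $J$, which gives $\tilde O(nb^3)$ work. ∎

### 4.4 Theoretical Analysis

**Theorem 4.1.** *For arbitrary real Knuth–Yao costs and any $2\le b\le n$, Algorithm 1 computes $D$ and $K$ in $O(n^2)+\tilde O(nb^3)$ work and $\tilde O(n/b)$ span. In particular, the recurrence can be solved in $O(n^2)$ work and $\tilde O(n^{2/3})$ span, or in $\tilde O(n^4)$ work and polylogarithmic span.*

*Proof.* The first two diagonals and the two-sided tiles need $\tilde O(n/b)$ calls to Lemma 4.2, each of work $\tilde O(b^4)$. Lemmas 4.3 and 4.4 bound all remaining work. There are $O(n/b)$ rounds, each of polylogarithmic span. For the two special cases, take $b=\Theta(n^{1/3}/\log^Cn)$ with a sufficiently large constant $C$, and $b=n$. ∎

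## 5 A Barrier from General Shortest Paths

The quadrangle inequality might suggest that Knuth–Yao instances are much easier than general DAGs with as many states. We show that they contain all shallow DAGs.

**Theorem 5.1.** *Consider a DAG with layers $0,\dots,s$, at most $m\ge2$ edges between consecutive layers, no other edges, and integer weights in $[0,W]$. There is a superadditive Knuth–Yao instance with $n=O(s\sqrt m\log^4m)$ in which every finite distance from a vertex of layer $0$ to layer $s$ equals an entry of $D$ minus a known number. Infinite distances appear as values above $sW$. The costs are integers of $\tilde O(s)+O(\log(W+1))$ bits, and can be constructed with $\tilde O(n^2)$ arithmetic operations in polylogarithmic span.*

The proof passes through *register programs*. Such a program has two registers $x,y\in\{0,\dots,M-1\}$, where $M\ge2$ is a power of two, and a fixed sequence of moves. An $x$-move chooses a bit $\beta$ and sets

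$$x\leftarrow(2x-y+\beta)\bmod M.$$

A $y$-move is symmetric. Each move has its own nonnegative integer cost table, indexed by $(x,y,\beta)$. We want the cheapest run from each initial pair.

### 5.1 From Graphs to Register Programs

**Lemma 5.1.** *The distances in Thm. 5.1 are cheapest-run values of a register program with $M=O(\sqrt m)$, $O(s\log^4m)$ moves, and costs at most $sW+1$. The program can be built in $\tilde O(sm)$ work and polylogarithmic span.*

*Proof.* Choose $M^2\ge2m$. An $x$-move fixes $y$ and sends $\xi=(x-y)\bmod M$ to $(2\xi+\beta)\bmod M$. On each line of fixed $y$, this is one stage of a shuffle-exchange network. It consists of disjoint switches with inputs $\{\xi,\xi+M/2\}$ and outputs $\{2\xi,2\xi+1\}$.

Such a network sorts $M$ items in $O(\log^2M)$ stages [17]. An $M\times M$ array can be sorted by $O(\log M)$ alternating row and column sorts [16]. Sorting by destination therefore routes any permutation of the register pairs along disjoint paths in $O(\log^3M)$ moves. Running the sorting networks finds these paths.

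Replace each layer of edges by $O(\log m)$ sublayers. First fan each tail out through a binary tree, then cross the original edges, then fan in to the heads. The new edges have weight zero. Each sublayer is a disjoint union of at most $m$ stars with one or two edges, and each star fits in one of the $M^2/2$ switches.

We implement each sublayer by one move, with a permutation before it that brings the vertices to their switches. Routing transitions cost zero, star edges keep their weights, and all other transitions cost $sW+1$. Runs of cost at most $sW$ from a vertex of layer $0$ correspond exactly to its paths to layer $s$. ∎

### 5.2 From Register Programs to Knuth–Yao

**Lemma 5.2.** *A register program with $T$ moves and costs at most $W'\ge1$ reduces to a superadditive instance with $n=O(TM)$ and costs of $O(T\log n+\log W')$ bits. Each cheapest-run value is an entry of $D$ minus a known number. The reduction takes $\tilde O(n^2)$ arithmetic operations and polylogarithmic span.*

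*Proof.* Split each $x$-move into three steps. The first is a *push*, $x\leftarrow2x-y+M+\beta$, whose result lies in $[0,4M)$. The other two are *folds*, $x\leftarrow x\bmod P$, for $P=2M$ and then $P=M$. A $y$-move is handled by the mirror image of everything below.

The registers after a push determine $(x,y,\beta)$, so we charge the cost of the move to them. Before each step, and at the end, there is thus a *stage* with a cost $c(x,y)$ and a remaining optimum $\delta(x,y)$, which includes $c(x,y)$. Both are zero at the last stage. Primes refer to the next stage.

**Layout.** Each stage has two groups $X,Y$ of consecutive points, with one point per register value. Later stages are nested inside earlier ones:

$$\cdots\ \bullet\ X\ \bullet\ X'\ \bullet\ \cdots\ \bullet\ Y'\ \bullet\ Y\ \bullet\ \cdots$$

Each bullet is a single *separator* point. The points of a group are numbered $0,1,\dots$ from the inside out, and we name them by these numbers. A fold has two new groups. A push of $x$ has a new group $X$ only, with $Y=Y'$. Hence $n=O(TM)$.

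**Costs.** We put nonnegative weights on intervals and let $w(i,j)$ be the total weight of the intervals contained in $[i,j]$. Each interval contributes a monotone, superadditive function that satisfies the quadrangle inequality. So $w$ is a valid cost.

To *install* a function $f$ on two groups is to weight the intervals joining them so that their containment sums equal $f$. These weights are the mixed differences of $f$, extended by zero. Any state meeting both groups receives the value of $f$ on the longest joining interval it contains.

The weights are nonnegative if $f=\varphi(u)$, where $u$ is affine and does not decrease when either end is extended, and $\varphi$ is nonnegative, nondecreasing, and convex. This covers all functions installed in the push and fold steps below.

**Invariant.** We build from the last stage outward. Let $g(x,y)=2(x+3M)(y+3M)$. On completing a stage, all weighted intervals lie between the outermost points of $X$ and $Y$, and

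$$D[x,y]=\Lambda g(x,y)+\delta(x,y)\quad\text{for some }\Lambda>\max\delta.\tag{2}$$

Moreover, $[x,y]$ has an optimal tree in which only the root meets both $X$ and $Y$. This property implies that installing $f$ on $(X,Y)$ adds exactly $f(x,y)$ to $D[x,y]$.

It suffices to obtain this tree property together with $D=Q+\delta-c$ for an explicit function $Q$. We then install $\Lambda g-Q+c$ on $(X,Y)$. All mixed differences of $g$ are at least $2$, so this is valid for large $\Lambda$. At the last stage, $Q=0$ and the root cuts at the central separator.

Each scale $\alpha,\lambda,\Omega_1,\Omega_2$ below exceeds $n$ times all the weight placed before it. A tree has fewer than $n$ internal nodes. An optimal tree therefore minimizes the coefficient of the largest scale first, then that of the next, and so on.

To *guard* a group with outer separator $\sigma$, put weight $\Omega_1$ on $[\sigma-1,\sigma+1]$ and weight $\Omega_2$ on the interval between its two separators.

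**A push.** Let $u=2x-x'+4M\ge1$. Install $\Lambda'u(u+1)$ on $(X,X')$, and guard $X'$.

A tree on $[x,y]$ pays $\Omega_2$ only once exactly when its root cuts at some $x'\in X'$. The weight $\Omega_1$ then forces $[x,x']$ to be cut at its separator. Its two halves contain no weighted interval. Therefore

$$D[x,y]=w(x,y)+\Omega_1+\min_{x'}\Big(\Lambda'\big[u(u+1)+g(x',y)\big]+\delta'(x',y)\Big).$$

With $v=y+3M$, the square bracket equals

$$(u-v)(u-v+1)+v(4x+14M-v+1).$$

The second term does not depend on $x'$. The first is zero for $x'=2x-y+M+\beta$ with $\beta\in\{0,1\}$, and at least $2$ otherwise. Since $\Lambda'>\max\delta'$, the minimum selects the better of the two legal successors. Thus $D=Q+\delta-c$, with $Q=w(x,y)+\Omega_1+\Lambda'v(4x+14M-v+1)$.

**A fold.** Here $|X|=2P$, $|X'|=P\ge2$, and $|Y|=|Y'|=M$. Install the following functions in order, and then guard both $X'$ and $Y'$ with the same $\Omega_1,\Omega_2$.

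| Groups | Function |
|---|---|
| $(Y',Y)$ | $3\alpha\max\{y-y',0\}$ |
| $(X',Y')$ | $\alpha y'$ |
| $(X,X')$ | $\lambda(x-x'+P)^2$ |
| $(X',Y')$ | $2\lambda Px'$ |
| $(X',Y)$ | $\lambda(5P^2-3P)$ |

A tree on $[x,y]$ pays $\Omega_2$ at least three times. Equality holds exactly when the root cuts in one of $X',Y'$ and the child containing the other group cuts in that group. In either order, $\Omega_1$ is then paid at least five times, with equality exactly when $[x,x']$ and $[y',y]$ are cut at their separators.

Below the root we pay for these two side intervals, for $D[x',y']$, and for one intermediate state. That state is $[x',y]$ if the left cut comes first, and $[x,y']$ otherwise. Put $C=4Px+4P^2-2P$. The coefficients of $\lambda$ in the two orders are

$$\begin{aligned}\text{left first: }&(x-x'+P)^2+4Px'+5P^2-3P&&=(x-x'-P)^2+(P^2-P)+C,\\ \text{right first: }&(x-x'+P)^2+2Px'+(x+P)^2+2P(P-1)&&=(x-x')^2+x^2+C.\end{aligned}$$

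Note that $(P-1)^2<P^2-P<P^2$. For $x\ge P$, the unique optimum is left first with $x'=x-P$. For $x<P$, it is right first with $x'=x$.

Up to terms independent of $y'$, the coefficient of $\alpha$ is $3\max\{y-y',0\}+ey'$, where $e=1$ for left first and $e=2$ for right first. Its unique minimizer is $y'=y$. Hence $D[x,y]=Q(x,y)+\delta'(x\bmod P,y)$, as required. Here $Q$ is the sum of $w$ on the root, the intermediate state, and the side intervals, plus the known quantity $D[x',y']-\delta'(x',y')$.

In both steps, neither child of the root meets both $X$ and $Y$. This completes the induction, and (2) at the first stage gives the cheapest runs.

**Size and construction.** Each new scale needs to exceed the previous one by only a factor $n^{O(1)}$. The scales can therefore be fixed in advance as $W'$ times powers of $n$, which gives the bit bound.

On a completed push stage, $w=\Lambda g+c-\Omega_1-\Lambda'v(4x+14M-v+1)$ has a closed form, as it does on the last stage. Every value of $Q$ depends on closed forms and $O(1)$ values of $w$ on the next completed stage. There are at most two consecutive folds, so each interval weight takes $O(1)$ operations. Two-dimensional prefix sums then give $w$. ∎

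Lemmas 5.1 and 5.2 together prove Thm. 5.1.

**Corollary 5.1.** *Suppose superadditive Knuth–Yao instances can be solved in polylogarithmic span and $O(n^{4-\varepsilon})$ work, using additions, subtractions, and comparisons on costs. Let $s=\lceil m^{\varepsilon/16}\rceil$. Then, in any digraph with $O(m)$ vertices and edges and polynomially bounded nonnegative integer weights, all $s$-hop distances to a given target can be computed in polylogarithmic span and $\tilde O(m^{2-3\varepsilon/16})$ work.*

*Proof.* Add zero-weight loops, unroll the graph into $s$ layers of edges, and keep only the target in the last layer. Apply Thm. 5.1. Each operation on the $\tilde O(s)$-bit numbers takes $\tilde O(s)$ work and polylogarithmic span. We may assume $\varepsilon\le2$, so the total work is $\tilde O(s^5m^{2-\varepsilon/2})$. ∎

We know of no subquadratic-work algorithm with polylogarithmic span for this problem, even for reachability. See [9, 13] for recent bounds on general graphs.

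## 6 Conclusion and Future Work

The Knuth–Yao speedup does not require linear span. Its $O(n^2)$ work bound can be kept at span $\tilde O(n^{2/3})$ for all costs, and at polylogarithmic span for superadditive word-size costs. For arbitrary costs, polylogarithmic span needs only $\tilde O(n^4)$ work, and a smaller exponent would carry over to shortest paths in general shallow graphs.

Two questions remain. The reduction in Sec. 5 uses weights on arbitrary intervals, so it does not rule out nearly quadratic work and polylogarithmic span for OBST itself with real weights. It also uses long integers, which leaves the same goal open for word-size costs that are not superadditive.
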